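\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper, hmargin=2.7cm, vmargin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\define}{\textbf}
\DeclareMathOperator{\ev}{ev}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Periodic Tilings of $\Z^3$ by Clusters of Prime-Power Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
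We prove the periodic tiling conjecture in $\Z^3$ for every tile whose cardinality is a power of a prime. For tiles of arbitrary cardinality, where the conjecture is false, we prove that there is always a limit-periodic tiling whose complement splits into finitely many $1$-periodic sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{cluster} is a finite set $F\subseteq\Z^d$. It is \emph{exact} if there is a set $T$, called an \emph{$F$-tiling}, such that the translates $F+t$, $t\in T$, partition $\Z^d$. The periodic tiling conjecture \cite{LW} predicted that every exact cluster has a fully periodic tiling. This holds for $d=1$ by Newman \cite{N} and for $d=2$ by Bhattacharya \cite{B}. Greenfeld and Tao \cite{GT24} disproved it for large $d$. Two recent preprints show that the failure begins at $d=3$: OpenAI \cite{O} constructed an exact cluster in $\Z^3$ with no fully periodic tiling, and Demaine and Langerman \cite{DL} showed that exactness is undecidable in $\Z^3$. Two questions remain. Which clusters still tile periodically, and how much periodicity survives for the others?

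The known answers to the first question concern cardinalities with one or two prime factors, counted with multiplicity. Szegedy \cite{S} proved the conjecture in all dimensions when $|F|$ is a prime or $4$, and Tan and Zhang \cite{TZ} did so when $|F|$ is twice a prime or $9$. In $\Z^3$, Khetan \cite{K} showed that an exact cluster of cardinality $p^2$ has a weakly periodic tiling, and left full periodicity open. We obtain full periodicity for every exponent.

\begin{mainthm}\label{thm:A}
Let $p$ be a prime and let $F\subseteq\Z^3$ be an exact cluster whose cardinality is a power of $p$. Then there is an $F$-tiling which is invariant under $p^m\Z^3$ for some $m$.
\end{mainthm}

It follows that exactness is decidable for such clusters: one searches simultaneously for a periodic tiling and for a box that cannot be covered without overlaps. Together with \cite{TZ}, the theorem also shows that a counterexample to the periodic tiling conjecture in $\Z^3$ has at least $12$ points.

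Our answer to the second question makes no assumption on the cluster.

\begin{mainthm}\label{thm:B}
Every exact cluster $F\subseteq\Z^3$ has a tiling $T$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $T$ is limit-periodic: for every $\varepsilon>0$ it agrees, outside a set of upper density less than $\varepsilon$, with a set invariant under $|F|^m\Z^3$ for some $m$.
\item The complement $\Z^3\setminus T$ is weakly periodic.
\end{enumerate}
\end{mainthm}

Thus a single cluster in $\Z^3$ can force a hierarchy of longer and longer periods, but it cannot force an irrational rotation or weak mixing. Khetan conjectured in \cite{K} that $T$ itself can be chosen weakly periodic. Part (ii) is a weaker conclusion, since $\Z^3\setminus T$ is a disjoint union of translates of $T$. We make no claim about dimensions greater than three.

\subsection{Overview of the Proof}

By the structure theorem of Greenfeld and Tao \cite{GT21}, the indicator of a tiling has the form $1-\sum_h\varphi_h$, where $\varphi_h$ takes values in $[0,1]$ and is periodic in the direction $h$. As in \cite{B}, these functions satisfy difference equations modulo $1$. In three dimensions the solutions involve arbitrary functions of linear forms, and these may be subject to nonlinear constraints.

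The first step replaces all such functions by measurable functions on the profinite integers. It rests on a selection theorem for compact families of configurations that are closed under dilation, which we derive from the Host--Kra structure theorem. At density points of the resulting functions, the $\varphi_h$ can be exchanged for $\{0,1\}$-valued functions $w_h$. This proves Theorem \ref{thm:B}.

The second step makes the tiling locally constant on $\Z_p^3$. We round the data attached to each family of parallel planes, without regard to the other families, and then rebuild $w_h$ one line at a time. Along a line the constraints become a system of lower bounds on a cyclic group. When the order of this group is a power of $p$, a min--max argument on the tree of residue classes solves the system.

\subsection{Organization of the Paper}

Section \ref{sec:prelim} fixes notation and states the selection theorem, which is proved in Appendix \ref{sec:appendix}. Section \ref{sec:prep} contains lemmas that do not involve tilings. Theorem \ref{thm:B} is proved in Section \ref{sec:limit} and Theorem \ref{thm:A} in Section \ref{sec:periodic}.

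\section{Preliminaries}\label{sec:prelim}

\subsection{Tilings and Periodicity}

A subset of $\Z^3$ is \define{$1$-periodic} if some nonzero translation preserves it, \define{weakly periodic} if it is a finite disjoint union of $1$-periodic sets, and \define{fully periodic} if a subgroup of finite index preserves it.

Throughout, $F\subseteq\Z^3$ is an exact cluster. We may assume that $0\in F$ and that $n=|F|\ge2$. We write $\T=\R/\Z$ and
\[
(S*g)(x)=\sum_{s\in S}g(x-s),\qquad (\Delta_\vv g)(x)=g(x+\vv)-g(x).
\]
A tiling is identified with its indicator $a$, so that $F*a=1$.

Let $\Zh=\prod_q\Z_q$ be the ring of profinite integers and let $R=\prod_{q\mid n}\Z_q$, where $q$ runs over primes. The letter $\K$ stands for either ring, with its Haar measure. A \define{ball} in $\K^d$ is a coset of $M\K^d$, where $M$ is a positive integer. Small balls and density points refer to the sequence $M=i!$ for $\Zh$ and $M=n^i$ for $R$. By martingale convergence, almost every point of a measurable set is a density point. A \define{measurable tiling} of $\K^3$ is a Borel function $a:\K^3\to\{0,1\}$ with $F*a=1$ almost everywhere. Identities between measurable functions are understood almost everywhere.

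Let $H$ consist of one primitive vector from each line spanned by a nonzero element of $F-F$. A \define{section} in the direction $h\in H$ is a set $(F-f)\cap\Z h$ with $f\in F$. For each $h$, the cluster $F$ is a disjoint union of translates of sections. Put $L_h=F\cap\Z h$. Fix a positive integer $N_0$ which is divisible by $nd$ whenever $dh\in F-F$, $h\in H$, $d\ne0$.

Fix a finite set $\PP$ of pairwise non-proportional surjective linear forms $\Z^3\to\Z$ such that any one or two elements of $H$ lie in the kernel of some member. Let $\PP_h=\{\ell\in\PP:\ell(h)=0\}$. For distinct $h,k\in H$, let $\ell_{hk}$ be the unique member of $\PP_h\cap\PP_k$.

\begin{definition}
A function on $\Z^3$ or $\K^3$ is \define{$\ell$-layered} modulo $N$ if it depends only on $\ell(x)$ and $x\bmod N$. We write $g\approx_h g'$ if $g-g'$ is a sum over $\ell\in\PP_h$ of bounded real $\ell$-layered functions, for some modulus. On $\K^3$ these functions are required to be Borel.
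\end{definition}

Translates of layered functions are layered. A function that is invariant under all multiples of two independent integer vectors in $\ker\ell$ is $\ell$-layered.

\subsection{Dilation and Averaging}

\begin{lemma}[Dilation Lemma \cite{S,HoK}]\label{lem:dilation}
If $a$ is a tiling of $\Z^3$ and $r$ is a positive integer coprime to $n$, then
\begin{equation}\label{eq:dilation}
\sum_{f\in F}a(x-rf)=1 .
\end{equation}
\end{lemma}

For a measurable tiling of $\K^3$, equation \eqref{eq:dilation} holds for every $r\in\K$ that is invertible modulo $n$. To see this, apply the lemma on almost every coset of $\Z^3$ and use the continuity of translation in $L^1$.

For an integer vector $\vv$, let $E_\vv g(x)$ be the average of $g(x-t\vv)$ over $t$. On $\Z^3$ we use a Banach limit as $t\to+\infty$, and on $R^3$ we integrate over $t\in R$. The operator $E_\vv$ is positive, commutes with translations, and produces functions invariant along $\vv$. The first identity below is the structure theorem of \cite{GT21}.

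\begin{lemma}\label{lem:average}
Let $a$ be a tiling of $\Z^3$ or a measurable tiling of $R^3$, and put $G_h=E_{N_0h}a$. There are functions $\varphi_h\ge0$, invariant under multiples of $N_0h$, such that
\[
a+\sum_{h\in H}\varphi_h=1,\qquad \varphi_hG_h=0,\qquad \varphi_h+G_h\approx_h0,\qquad L*G_h\approx_h0
\]
for every $h\in H$ and every section $L$ in the direction $h$.
\end{lemma}

\begin{proof}
Take $r=1+nt$ in \eqref{eq:dilation} and average over $t$. This gives the first identity, with
\[
\varphi_h(x)=\sum_{f\in L_h\setminus\{0\}}E_{nf}a(x-f).
\]
In particular $\varphi_ha=0$. Applying $E_{N_0h}$ to this equation and to the first identity gives the second and third assertions.

For the last one, let $L=(F-f_1)\cap\Z h$. Applying $E_{N_0h}$ to \eqref{eq:dilation} and translating, we get
\[
\sum_{f\in F-f_1}G_h\bigl(x-(1+N_0t)f\bigr)=1 .
\]
The terms with $f\in L$ do not depend on $t$. After averaging over $t$, each remaining term is invariant along both $N_0h$ and $N_0f$, and so is $\ell$-layered for some $\ell\in\PP_h$.
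\end{proof}

\subsection{A Selection Theorem}

\begin{theorem}\label{thm:selection}
Let $N\ge1$ and let $K_\ell$, $\ell\in\PP$, be compact metric spaces. Let $X$ be a nonempty compact set of tuples $u=(u_\ell)_{\ell\in\PP}$, where $u_\ell:\Z^3\to K_\ell$ is $\ell$-layered modulo $N$. Suppose that $u(\vv+r\,\cdot\,)\in X$ whenever $u\in X$, $\vv\in\Z^3$, $r\ge1$ and $r\equiv1\pmod N$.

Then there are Borel functions $U_\ell:\Zh^3\to K_\ell$, with $U_\ell$ being $\ell$-layered modulo $N$, such that for almost every $\xi\in\Zh^3$ the tuple $\bigl(U_\ell(\xi+\cdot\,)|_{\Z^3}\bigr)_\ell$ belongs to $X$.
\end{theorem}

\section{Preparatory Lemmas}\label{sec:prep}

\subsection{Sums of Functions of Linear Forms}

The next lemma is the majority-vote argument used in testing polynomials; compare \cite{AKKLR}.

\begin{lemma}\label{lem:poly}
Let $k\ge1$ and let $\delta\ge0$ be small enough in terms of $k$. Let $C$ be a coset of an open subgroup $C_0\le\K$ and let $\psi:C\to\T$ be Borel. Suppose that $\Delta_{s_1}\cdots\Delta_{s_k}\psi(x)=0$ with probability at least $1-\delta$ for uniform $(x,s)\in C\times C_0^k$. Then $\psi$ agrees with a locally constant function outside a set of relative measure at most $2\delta$.
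\end{lemma}

\begin{proof}
Put $P(x,s)=-\sum_{\omega\ne0}(-1)^{|\omega|}\psi(x+\omega\cdot s)$, where $\omega\in\{0,1\}^k$. Fix any $x$, and let $s,s'$ be independent and uniform. For $\omega\ne0$ the pairs $(x+\omega\cdot s,s')$ and $(x+\omega\cdot s',s)$ are uniform. So, with probability at least $1-2^{k+1}\delta$,
\[
P(x,s)=\sum_{\omega,\omega'\ne0}(-1)^{|\omega|+|\omega'|}\psi(x+\omega\cdot s+\omega'\cdot s')=P(x,s').
\]
Hence $P(x,s)$ takes one value $P(x)$ with probability at least $1-2^{k+1}\delta$. The function $P(x)$ is continuous, because $x\mapsto P(x,\cdot)$ is continuous in measure. If $P(x)\ne\psi(x)$, then $P(x,s)\ne\psi(x)$ for more than half of all $s$. This happens on a set of relative measure at most $2\delta$.

Fix $x\in C$ and $y\in C_0^k$. Take independent uniform $s^0,\dots,s^k\in C_0^k$ and put $s(\eta)=s^0+\sum_i\eta_is^i$ for $\eta\in\{0,1\}^k$. Each $s(\eta)$ is uniform. For each $\omega\neq0$, the points $x+\eta\cdot y+\omega\cdot s(\eta)$ form a uniformly random parallelepiped. So with positive probability the alternating sum of $\psi$ vanishes on all these parallelepipeds, and $P(x+\eta\cdot y)=P(x+\eta\cdot y,s(\eta))$ for all $\eta$. It follows that $\Delta_{y_1}\cdots\Delta_{y_k}P(x)=0$.

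On a small ball, $P$ lifts to a real function of small oscillation whose $k$-th differences vanish. Along each arithmetic progression the lift is a bounded polynomial, so it is constant.
\end{proof}

\begin{lemma}\label{lem:atoms}
Let $\ell_0,\dots,\ell_k$ be pairwise non-proportional surjective forms $\Z^d\to\Z$, and let $\psi_0,\dots,\psi_k$ be Borel functions on $\K$, either all $\T$-valued or all bounded and real. Let $B\subseteq\K^d$ be a ball and let $\Omega=\{x\in B:\sum_j\psi_j(\ell_jx)=0\}$.
\begin{enumerate}[\upshape(a)]
\item If $\Omega$ has full measure in $B$, then each $\psi_j$ agrees almost everywhere on $\ell_j(B)$ with a locally constant function.
\item For almost every $x\in\Omega$, each $\psi_j(\ell_jx)$ is an atom of the distribution of $\psi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real case reduces to the other by rescaling, and the case $k=0$ is trivial. By symmetry it suffices to treat $\psi_0$. Choose integer vectors $\vv_1,\dots,\vv_k$ and an integer $c\ge1$ with $\ell_j(\vv_j)=0$ and $\ell_0(\vv_j)=c$.

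Suppose that $\Omega'\subseteq\Omega$ has relative measure at least $1-\varepsilon$ in a coset $B'$ of $M\K^d$. For uniform $x\in B'$ and $s\in(M\K)^k$, all the points $x+\sum_j\omega_js_j\vv_j$ lie in $\Omega'$ with probability at least $1-2^k\varepsilon$. In that event
\[
\Delta_{cs_1}\cdots\Delta_{cs_k}\psi_0(\ell_0x)=0 .
\]
For (a), take $\varepsilon=0$ and apply Lemma \ref{lem:poly} on each coset of $cM\K$ in $\ell_0(B)$.

For (b), let $\Omega'$ be the part of $\Omega$ where $\psi_0(\ell_0x)$ is not an atom. If it has positive measure, then $\varepsilon$ can be taken arbitrarily small. There is then a coset of $cM\K$ on which Lemma \ref{lem:poly} applies with $\delta=2^k\varepsilon$, and on which the value of $\psi_0$ is an atom with probability at most $\delta$. This is absurd, since a locally constant function has finitely many values.
\end{proof}

\subsection{Germs}

A \define{germ} at $x\in R^3$ is a bounded real Borel function on a ball around $x$, where two functions are identified if they agree almost everywhere on a smaller ball around $x$. A germ is \define{Boolean} if its values lie in $\{0,1\}$. It is an \define{$\ell$-germ} if it is represented by a function of $\ell(y)$. For a primitive vector $h$, it is \define{$h$-invariant} if it is represented by a function on $R^3/Rh$. We identify the $h$-invariant germs at the various points of a line $x+Rh$ by translation, and call them germs along that line. For $h\in H$, let $\A_h$ be the space of sums of $\ell$-germs with $\ell\in\PP_h$.

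For a ball $B=x+MR^3$ we write $E^B_\vv=E_{M\vv}$, which acts on functions on $B$. We often use the following fact. If $g$ is a function of $\ell(y)$ and $\ell(\vv)\ne0$, then $E^B_\vv g$ is locally constant. If moreover $g\ge0$ has a nonzero germ at $x$, then $E^B_\vv g$ is positive near $x$.

\begin{lemma}\label{lem:germs}
The following hold for germs at any point.
\begin{enumerate}[\upshape(a)]
\item Let $v$ be an $\ell$-germ and let $w$ be $h$-invariant, both Boolean and nonzero. If $\ell(h)\ne0$, then $vw\ne0$. In particular, this holds if $w$ is an $\ell'$-germ for a form $\ell'$ not proportional to $\ell$.
\item Let $h,k\in H$ be distinct. Let $w$ be $h$-invariant and $w'$ be $k$-invariant, both Boolean, with $ww'=0$ and $w'\ne0$. Then $vw=0$ for some nonzero Boolean $\ell_{hk}$-germ $v$.
\item The summands of a member of $\A_h$ are unique up to constants. If the member is integer-valued, they can be chosen integer-valued. If it is Boolean, it is an $\ell$-germ for a single $\ell\in\PP_h$.
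\end{enumerate}
\end{lemma}

\begin{proof}
We work on a small ball $B$. In (a), $vw=0$ would give $wE_h^Bv=0$, and hence $w=0$. In (b), take for $v$ the indicator of $\{E^B_hw'>0\}$, and note that $v\ge w'$.

The first two assertions of (c) follow from Lemma \ref{lem:atoms}(a), applied in $\R$ and in $\T$. Let $g=\sum g_\ell$ be Boolean with integer-valued summands, and suppose that some $g_\ell$ is nonconstant. Choose an integer vector $\vv\in\ker\ell$ not parallel to $h$. The germ $E^B_\vv g$ equals $g_\ell$ plus a constant, and its values lie in $[0,1]$. It is therefore Boolean, which forces $g=E^B_\vv g$ as germs.
\end{proof}

An \define{evaluation} along a line in the direction $h$ is a linear map $\ev:\A_h\to\R$ with $\ev(1)=1$ that is multiplicative on the $\ell$-germs for each $\ell\in\PP_h$. It sends a finite-valued $\ell$-germ to one of its values. By Lemma \ref{lem:germs}(c), it sends integer-valued members of $\A_h$ to integers and Boolean members to $\{0,1\}$.

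\begin{lemma}\label{lem:ev}
Given a nonzero Boolean $\ell$-germ $v_\ell$ at $x$ for each $\ell\in\PP_h$, there is an evaluation with $\ev(v_\ell)=1$ for all $\ell$.
\end{lemma}

\begin{proof}
Regard $v_\ell$ as a function on $R$. For each ball $I$ around $\ell(x)$, some character of $L^\infty(R)$ takes the value $1$ on the nonzero idempotent $v_\ell1_I$. A limit point of these characters, as $I$ shrinks, depends only on germs and takes the value $1$ on $v_\ell$. By Lemma \ref{lem:germs}(c), the maps obtained for the different $\ell$ extend to one linear map on $\A_h$.
\end{proof}

\subsection{A Combinatorial Lemma}

Fix a prime $p$, an exponent $e$ and a set $J\subseteq\{1,\dots,e\}$. We define the \define{frames} of a residue class $C\subseteq\Z/p^e\Z$ recursively. A class modulo $p^e$ is its own only frame. A class $C$ modulo $p^{j-1}$, with $j\le e$, has $p$ subclasses modulo $p^j$.
\begin{itemize}
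\item If $j\in J$, a frame of $C$ is a union of one frame from each subclass.
\item If $j\notin J$, a frame of $C$ is a frame of any one subclass.
\end{itemize}
When no class is named, a frame means a frame of the whole group. Such sets are familiar from tilings of the integers \cite{N,CM}. Put $\Phi_J=\prod_{j\in J}\Phi_{p^j}$, where $\Phi_m$ is the $m$-th cyclotomic polynomial.

\begin{lemma}\label{lem:frames}
\begin{enumerate}[\upshape(a)]
\item Translates and negatives of frames are frames. The difference of two distinct elements of a frame has $p$-adic valuation $j-1$ for some $j\in J$. For every frame $Q$ the polynomial $\sum_{c\in Q}z^c$ is divisible by $\Phi_J$, and for one frame it equals $\Phi_J$.
\item If $\kappa:\Z/p^e\Z\to\Z$ has nonnegative sum on every frame, then $\kappa+\gamma\ge0$ for some integer-valued $\gamma$ that has sum zero on every frame.
\end{enumerate}
\end{lemma}

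\begin{proof}
The first two assertions of (a) are immediate. If $j\in J$, a frame meets the $p$ subclasses of any class modulo $p^{j-1}$ in equally many points, which gives the divisibility. Equality holds for the frame $\{\sum_{j\in J}d_jp^{j-1}:0\le d_j<p\}$.

For (b), observe that each class $C$ supports an integer-valued function $\chi_C$ with sum $1$ on every frame of $C$. For a point, take its indicator. Otherwise take the function of one subclass if $j\in J$, and the sum of the functions of all subclasses if $j\notin J$.

We prove (b) for every class $C$ by induction on its size. The case of a point is trivial. If $j\notin J$, apply the hypothesis to each subclass. If $j\in J$, let $\mu_i$ be the least sum of $\kappa$ on a frame of the subclass $C_i$. Then $\sum\mu_i\ge0$, so there are integers $c_i$ with $\sum c_i=0$ and $\mu_i+c_i\ge0$. Add $\sum c_i\chi_{C_i}$ to $\kappa$, which changes no sum over a frame of $C$, and apply the hypothesis to each subclass.
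\end{proof}

\section{The Limit-Periodicity Result}\label{sec:limit}

In this section $n$ is arbitrary.

\subsection{A Tiling Determined by Linear Forms}

\begin{theorem}\label{thm:tame}
There is a measurable tiling of $R^3$ of the form
\begin{equation}\label{eq:tame}
a(x)=\Theta\bigl(x\bmod N,\ (u_\ell(\ell x))_{\ell\in\PP}\bigr),
\end{equation}
where $N\ge1$, the functions $u_\ell:R\to\N$ are Borel, and $\Theta$ takes values in $\{0,1\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: A compact family.}
Let $N$ be a multiple of $N_0$ and let $C>0$. A \define{scaffold} consists of the following functions on $\Z^3$, where ``layered'' means layered modulo $N$:
\begin{itemize}
\item for $h\in H$, an $Nh$-periodic function $\varphi_h$ with values in $[0,1]$;
\item for $\ell\in\PP_h$ and each section $L$ in the direction $h$, two $\ell$-layered functions $m_{h,\ell}$ and $g_{h,L,\ell}$ with values in $[-C,C]$;
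\item for distinct $h,k\in H$, an $\ell_{hk}$-layered function $\sigma_{h,k}$ with values in $[0,1]$.
\end{itemize}
Writing $m_h=\sum_\ell m_{h,\ell}$ and $g_{h,L}=\sum_\ell g_{h,L,\ell}$, we require that
\begin{enumerate}[(S1)]
\item $1-\sum_h\varphi_h$ is the indicator of a tiling;
\item $\varphi_h(x)\in\{0,m_h(x)\}$ for all $x$;
\item $L*\varphi_h=g_{h,L}$;
\item $\varphi_h\le\sigma_{h,k}$ and $\sigma_{h,k}+\sigma_{k,h}\le1$.
\end{enumerate}
Scaffolds exist for suitable $N$ and $C$. Indeed, Lemma \ref{lem:average} gives (S1)--(S3) with $m_h=\varphi_h+G_h$. Let $\sigma_{h,k}(x)$ be the supremum of $\varphi_h$ on $x+N_0(\Z h+\Z k)$. Any value of $\varphi_h$ and any value of $\varphi_k$ on this coset are attained at a common point, so (S4) holds.

The set of scaffolds is compact. It is preserved by the substitutions $x\mapsto\vv+rx$ with $r\ge1$ and $r\equiv1\pmod N$. For (S1) this is the Dilation Lemma, and for (S3) it holds because $(r-1)L\subseteq N\Z h$. So Theorem \ref{thm:selection} applies to the layered parts of scaffolds. We obtain bounded layered Borel functions $\hat m_{h,\ell}$ on $\Zh^3$ such that, for almost every $\xi$, some scaffold has $m_{h,\ell}=\hat m_{h,\ell}(\xi+\cdot\,)$.

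\smallskip
\emph{Step 2: The fractional parts.}
For almost every $\xi$, such a scaffold has the following recurrence property. Given $\ww\in N\Z^3$, a finite set $S\subseteq\Z^3$, an integer $I\ge1$ and $\varepsilon>0$, there is $q_0\ge1$ such that for all positive multiples $q$ of $q_0$ and all $x\in\Z^3$, some $t\in\Z$ satisfies
\begin{equation}\label{eq:recurrence}
\bigl|m_h(x+s+(t+iq)\ww)-m_h(x+s+t\ww)\bigr|<\varepsilon\qquad(h\in H,\ s\in S,\ 0\le i\le I).
\end{equation}
To see this, let $\eta\in\Zh^3$. If $\ell(\ww)=0$, then $\hat m_{h,\ell}(\eta+t\ww)$ is constant in $t$. Otherwise it is one of finitely many functions on $\Zh$, evaluated at $\ell(\eta)+t\ell(\ww)$. By continuity of translation in $L^1(\Zh)$, we can choose $q_0$ independently of $\eta$ so that \eqref{eq:recurrence}, with $\eta$ in the role of $\xi+x$, holds for a set of $t\in\Zh$ of positive measure. Such a set meets almost every coset of $\Z$. By Fubini's theorem, an integer $t$ works for almost every $\eta$. Only countably many conditions are involved, so the property follows. Fix a scaffold that has it.

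Let $\theta_h=\varphi_h\bmod1$ and let $g=\sum_{s\in S}c_s\theta_h(\cdot+s)$ with $c_s\in\Z$. We claim that for $\ww\in N\Z^3$,
\begin{equation}\label{eq:lower}
\Delta_\ww^2g=0\quad\Longrightarrow\quad\Delta_{Q\ww}g=0\ \text{ for some integer }Q\ge1 .
\end{equation}
The hypothesis says that $g(x+t\ww)=g(x)+t\alpha(x)$. Use \eqref{eq:recurrence} with $I=2^{|S|}$. There are two indices $i<i'$ for which the same alternatives of (S2) occur at the points $x+s+(t+iq)\ww$ and $x+s+(t+i'q)\ww$, for all $s\in S$. So $(i'-i)q\alpha(x)$ is within $2\varepsilon\sum|c_s|$ of $0$. For a suitable $\varepsilon$, every positive multiple of $I!\,q_0\alpha(x)$ is then at distance less than $1/4$ from $0$ in $\T$. Hence $I!\,q_0\alpha(x)=0$ for all $x$, proving \eqref{eq:lower}.

Since $\sum_k\theta_k=0$, we have $\prod_{k\ne h}\Delta_{Nk}\theta_h=0$. For $\ell\in\PP_h$, choose $\ww_\ell\in N\Z^3\cap\ker\ell$, not parallel to $h$, that lies in $N(\Z h+\Z k)$ for every $k\in H\cap\ker\ell$ other than $h$. On $Nh$-periodic functions, each of these operators $\Delta_{Nk}$ divides $\Delta_{\ww_\ell}$. So a product of positive powers of the $\Delta_{\ww_\ell}$ annihilates $\theta_h$. By \eqref{eq:lower}, an exponent greater than $1$ can be lowered at the cost of replacing $\ww_\ell$ by a multiple. We may thus assume that $\prod_{\ell\in\PP_h}\Delta_{\ww_\ell}\theta_h=0$.

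We now use the decomposition argument of \cite{KS}. For $\ell\ne\ell'$, the vector $\ww_\ell$ has infinite order in $\Z^3/(\Z Nh+\Z\ww_{\ell'})$, so $\Delta_{\ww_\ell}$ is surjective on the $\T$-valued functions on this group. Induction on the number of factors gives $\theta_h=\sum_\ell\psi_{h,\ell}$, with $\psi_{h,\ell}$ invariant under $Nh$ and $\ww_\ell$. After replacing $N$ by a multiple, we have
\begin{enumerate}
\item[(S5)] $\varphi_h\bmod1=\psi_h$, where $\psi_h=\sum_{\ell\in\PP_h}\psi_{h,\ell}$ and $\psi_{h,\ell}:\Z^3\to\T$ is $\ell$-layered.
\end{enumerate}

\smallskip
\emph{Step 3: The integer parts.}
Add the $\psi_{h,\ell}$ and (S5) to the definition of a scaffold, and apply Theorem \ref{thm:selection} again. From now on $m_h$, $g_{h,L}$, $\sigma_{h,k}$ and $\psi_h$ denote the resulting Borel functions on $\Zh^3$. They are invariant under $N\Zh h$, and on almost every coset of $\Z^3$ they are part of a scaffold. Put $\rho_h=m_h$ where $\psi_h\ne0$, and $\rho_h=0$ elsewhere. On such a coset, $\rho_h$ is the fractional part of $\varphi_h$.

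Let $\beta$ be a $\{0,1\}$-valued function on a line $x+\Zh h$, invariant under $N\Zh h$. Call it \emph{admissible} if
\begin{itemize}
\item $L*(\rho_h+\beta)=g_{h,L}$ on the line, for all sections $L$ in the direction $h$;
\item wherever $\beta=1$, we have $\psi_h=0$ and $\sigma_{h,k}=1$ for all $k\ne h$.
\end{itemize}
Almost every line has an admissible function, namely the one given by $\lfloor\varphi_h\rfloor$. Using a fixed integer form that takes the value $1$ on $h$, identify the candidates $\beta$ with elements of $\{0,1\}^{\Z/N\Z}$. On each line let $\beta_h$ be the lexicographically first admissible function, or $0$ if there is none. Let $a$ be the indicator of the set where all $\psi_h$ and all $\beta_h$ vanish.

On a coset that carries a scaffold, $\sum_h(\rho_h+\beta_h)$ is a nonnegative integer by (S1). We check that it is at most $1$. If all $\beta_h(x)$ vanish, it is at most $\sum\varphi_h(x)$. If $\beta_h(x)=1$, then $\rho_h(x)=0$, and for $k\ne h$ condition (S4) gives $\sigma_{k,h}(x)=0$, whence $\rho_k(x)=\beta_k(x)=0$. Therefore $a=1-\sum_h(\rho_h+\beta_h)$ on the coset. By (S3) we have $F*(\rho_h+\beta_h)=F*\varphi_h$, so $a$ is a measurable tiling of $\Zh^3$.

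The value $a(x)$ is determined by $x\bmod N$ and by the truth values of finitely many equations $\sum_{\ell\in\PP}\chi_\ell(x)=0$. Here the $\chi_\ell$ are $\ell$-layered modulo $N$, and are either $\T$-valued or bounded and real. Indeed, the conditions for admissibility have this form once the candidate $\beta$ and the zero set of $\psi_h$ on the line are fixed. On a class modulo $N$, regard $\chi_\ell$ as a function of $\ell(x)$. Record its value when that value is an atom, and a dummy symbol otherwise. These records are countably valued, and by Lemma \ref{lem:atoms}(b) they determine the truth values almost everywhere. So, after a change on a null set, $a$ has the form \eqref{eq:tame} over $\Zh$.

Finally write $\Zh=R\times R'$ and use \eqref{eq:dilation} with $r=(1,0)$. It shows that $a(\cdot\,,x')$ is a measurable tiling of $R^3$ for almost every $x'\in(R')^3$. This tiling again has the form \eqref{eq:tame}.
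\end{proof}

\subsection{Slices}

For the rest of Sections \ref{sec:limit} and \ref{sec:periodic}, the function $a$ is defined at every point by \eqref{eq:tame}, and $\varphi_h$, $G_h$ are attached to it by Lemma \ref{lem:average}. We call $u_\ell(\ell x)$ the \define{labels} of $x$. Those with $\ell\notin\PP_h$ are \define{transverse} to $h$, and we write $\tau_h(x)$ for the tuple that they form.

A point $x$ is \define{$h$-regular} if, for every $\ell\notin\PP_h$, the point $\ell(x)$ is a density point of its level set under $u_\ell$. On \emph{every} line in the direction $h$, almost all points are $h$-regular. Let $x$ be $h$-regular, let $d\ne0$ be an integer and let $\varepsilon>0$. Then for every sufficiently small ball $B=x+MR^3$ and every $y\in B$,
\begin{equation}\label{eq:regular}
\tau_h(y+sdh)=\tau_h(x)\quad\text{for all $s\in MR$ outside a set of relative measure $\varepsilon$.}
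\end{equation}
This is because $\ell(y+sdh)$ is uniformly distributed on a subset of $\ell(B)$ of relative measure at least $1/|d\ell(h)|$.

Suppose that $g$ is given, near an $h$-regular point $x$, by a function of the labels. We \define{freeze} $g$ at $x$ by substituting $\tau_h(x)$ for the labels transverse to $h$. The result is an $h$-invariant germ. By \eqref{eq:regular} and Fubini's theorem, freezing preserves identities that hold almost everywhere. The germ obtained by freezing $a$ at $x$ is the \define{slice} $b_{h,x}$.

Call a unit $r\in R^\times$ \define{good} for $x$ if $x-rf$ is $h$-regular for all $h\in H$ and all $f\in L_h\setminus\{0\}$. For every $x$, almost every unit is good. For a good $r$, define $h$-invariant germs at $x$ by
\[
w_h^r=\sum_{f\in L_h\setminus\{0\}}b_{h,\,x-rf}.
\]

\begin{lemma}\label{lem:star}
If $r$ is good for $x$, then
\begin{equation}\label{eq:star}
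a+\sum_{h\in H}w_h^r=1
\end{equation}
as germs at $x$. Moreover, there are a multiple $N_1$ of $N_0$ and Borel functions $w_h:R^3\to\{0,1\}$, invariant under $N_1Rh$, with the following properties. We have $a+\sum_hw_h=1$, and for every $x$ there is a good $r$ such that $w_h$ has germ $w_h^r$ at $x$ for all $h$.
\end{lemma}

\begin{proof}
For $f\in L_h\setminus\{0\}$, the slice $b_{h,x-rf}$ is represented by the function $b_f$ obtained from \eqref{eq:tame} by fixing the residue and the transverse labels to be those of $x-rf$. Let $B=x+MR^3$ be small. By \eqref{eq:regular}, for every $y\in B$ there is a set of $s\in MR$ of positive measure on which
\[
\tau_h\bigl(y-(r+s)f\bigr)=\tau_h(x-rf)\qquad\text{for all }h\in H,\ f\in L_h\setminus\{0\}.
\]
For these $s$ we have $a(y-(r+s)f)=b_f(y)$. Equation \eqref{eq:dilation} with multiplier $r+s$ holds for almost all $(y,s)$. Hence $a+\sum_fb_f=1$ on $B$, which is \eqref{eq:star}.

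For any given $y\in B$, we may also choose such an $s$ with $r+s$ good for $y$. Then $b_f$ represents the slice at $y-(r+s)f$. Cover $R^3$ by finitely many of these balls, and choose $N_1$ so that each coset of $N_1R^3$ lies in one of them. On each coset, use one such ball to define $w_h=\sum_{f\in L_h\setminus\{0\}}b_f$, truncated at $1$. The truncation affects only a null set.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

For almost every $\xi\in R^3$, the set $T=\{\vv\in\Z^3:a(\xi+\vv)=1\}$ is an $F$-tiling. Its complement is the disjoint union of the sets $\{\vv:w_h(\xi+\vv)=1\}$, which are $N_1h$-periodic. This proves (ii).

Choose $\{0,1\}$-valued functions $a_m$ of $x\bmod n^m$ that converge to $a$ in $L^1$. The action of $\Z^3$ on $R^3$ is ergodic. So for almost every $\xi$ and all $m$, the set $\{\vv:a(\xi+\vv)\ne a_m(\xi+\vv)\}$ has density $\|a-a_m\|_1$ along centred cubes. This proves (i). \qed

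\section{The Periodicity Result}\label{sec:periodic}

From now on $n$ is a power of $p$. Thus $R=\Z_p$ and $R/N_0R=\Z/p^e\Z$ for some $e$.

\subsection{Relations among Slices}

Fix $h\in H$ and $x\in R^3$. We work with germs along the line $x+Rh$. Call $t\in R$ regular if $x+th$ is $h$-regular, and write $b_t$ for the slice at that point. The \define{position} of $t$ is its class in $R/N_0R$. Let $G(t)$ be the germ of $G_h$ at $x+th$. It depends only on the position of $t$.

For a section $L$ in the direction $h$, put $L(z)=\sum_{dh\in L}z^d$. We use frames in $\Z/p^e\Z$ with
\[
J=\{1\le j\le e:\ \Phi_{p^j}\text{ divides }L(z)\text{ for every section }L\text{ in the direction }h\}.
\]

\begin{lemma}\label{lem:relations}
Let $r$ be good for $x$.
\begin{enumerate}[\upshape(a)]
\item If $t,t'$ are regular and $t-t'\in dR^\times$, where $0\ne dh\in F-F$, then $b_tb_{t'}=0$.
\item We have $w_h^r+G(0)\in\A_h$, and $b_t-G(t)\in\A_h$ for all regular $t$.
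\item For regular $t\in N_0R$, the germ $D_t^r=b_t+w_h^r$ is a Boolean member of $\A_h$.
\item If one slice is chosen at each position of a frame, their sum is a Boolean member of $\A_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:dilation}, we have $a(y)a(y+r'dh)=0$ for every unit $r'$. Hence
\[
a(y+(t+s)h)\,a(y+(t'+s')h)=0
\]
for almost all $(y,s,s')$ with $s,s'$ small. Now use \eqref{eq:regular}.

(b) On a small ball $B$ around $x$ we have $\sum_kw_k^r=\sum_k\varphi_k$. Applying $E_h^B$ gives $w_h^r-\varphi_h\in\A_h$, and Lemma \ref{lem:average} gives the first assertion. For the second, we may move the base point and assume that $t=0$. For $k\ne h$, the function $w^r_k$ depends only on the labels indexed by $\PP_k$. Freezing it in the direction $h$ therefore produces an $\ell_{hk}$-germ. So freezing \eqref{eq:star} gives $b_0+w_h^r\in\A_h$, as required.

(c) Membership in $\A_h$ follows from (b). The germ $w^r_h$ is Boolean by \eqref{eq:star}. Its summands $b_{-rd}$ are disjoint from $b_t$ by (a), since $t\in pdR$.

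(d) If $j\in J$, then $\Phi_{p^j}$ divides $L_h(z)$. So the exponents of $L_h(z)$ are equally distributed among the classes modulo $p^j$ inside $p^{j-1}\Z$. As $0$ is an exponent,
\begin{equation}\label{eq:valuation}
\text{for each $j\in J$ there is $dh\in L_h$ with $v_p(d)=j-1$.}
\end{equation}
By (a) and Lemma \ref{lem:frames}(a), the chosen slices are pairwise disjoint.

Regard $t\mapsto G(t)\bmod\A_h$ as a function from $\Z/p^e\Z$ to a real vector space. By Lemma \ref{lem:average}, it is annihilated by convolution with each $L(z)$. It is also annihilated by $z^{p^e}-1$. The greatest common divisor of these polynomials over $\mathbb Q$ is $\Phi_J$, so $\Phi_J$ annihilates it too. By Lemma \ref{lem:frames}(a), its sum over a frame is zero. Now use (b).
\end{proof}

\subsection{A Dichotomy}

The functions $w_h$ must remain disjoint when we rebuild them. The next lemma describes the points at which two of them compete.

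\begin{lemma}\label{lem:dichotomy}
Let $r$ be good for $x$. Suppose that $w_h^r\ne0$ and $w_k^r\ne0$, where $k\ne h$. Then one of the following holds.
\begin{enumerate}[\upshape(I)]
\item For some regular $t\in N_0R$, the germ $D_t^r$ is an $\ell_{hk}$-germ.
\item At least two distinct slices occur at position $0$. At each position of valuation $j-1$ with $j\in J$, exactly one slice occurs, and it is at most $w_h^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell_0=\ell_{hk}$ and assume that (I) fails. By Lemma \ref{lem:germs}(c), each $D_t^r$ is a nonconstant $\ell$-germ for some $\ell\in\PP_h\setminus\{\ell_0\}$. Let $B=x+MR^3$ be a small ball on which \eqref{eq:star} holds for the representatives used in Lemma \ref{lem:star}. For regular $t\in MR$, freezing at $x+th$ gives
\begin{equation}\label{eq:frozen}
1-D_t^r=\sum_{h'\ne h}w^r_{h'}[t],
\end{equation}
where $w^r_{h'}[t]$, the frozen version of $w^r_{h'}$, is a Boolean $\ell_{hh'}$-germ.

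\smallskip
\emph{Step 1: There are two distinct slices at position $0$.}
Otherwise all the $D_t^r$ equal one nonconstant $\ell_1$-germ $D$, with $\ell_1\ne\ell_0$. The terms of \eqref{eq:frozen} are disjoint from $D$, so those with $\ell_{hh'}\ne\ell_1$ vanish by Lemma \ref{lem:germs}(a). Let $W$ be the sum of the $w_{h'}^r$ with $h'\ne h$ and $\ell_1(h')=0$. Then $W$ freezes to $1-D$ at every regular $t\in MR$.

Given $\varepsilon>0$, choose finitely many tuples $\tau_h(x+th)$, with $t$ regular, that account for all $t\in MR$ outside a set of relative measure $\varepsilon$. For $y$ near $x$, continuity of translation shows that $\tau_h(y+th)$ is one of these tuples for all $t\in MR$ outside a set of relative measure $2\varepsilon$. Hence $E^B_hW\ge(1-2\varepsilon)(1-D)$ as germs. Since $\varepsilon$ is arbitrary and $D\ne1$, the function $E_h^BW$ has essential supremum $1$ on every ball around $x$.

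On the other hand, $E_h^Bw_k^r+E_h^BW\le1$. On a smaller ball, the two summands have the form $f_0\circ\ell_0$ and $f_1\circ\ell_1$. The map $(\ell_0,\ell_1):R^3\to R^2$ is an open homomorphism. So $f_0(z_0)+f_1(z_1)\le1$ almost everywhere on a product of balls around $\ell_0(x)$ and $\ell_1(x)$. It follows that $f_0$ vanishes near $\ell_0(x)$, contradicting $w_k^r\ne0$.

\smallskip
\emph{Step 2: We have $w_h^{r'}=w_h^r$ for every good $r'$.}
Call a good unit $r'$ \emph{planar} if the directions $h'$ with $w_{h'}^{r'}\ne0$ lie in one plane through the origin. If $r$ were planar, the plane would be $\ker\ell_0$, and \eqref{eq:frozen} would give (I). So $r$ is not planar.

Fix a good $r'$ and put $\delta_{h'}=w_{h'}^r-w_{h'}^{r'}$. By Lemma \ref{lem:relations}(c) in the direction $h'$, this is a difference of two Boolean members of $\A_{h'}$. There are two possibilities. Either $\delta_{h'}$ is an $\ell$-germ for a single $\ell\in\PP_{h'}$, or it is a difference of nonconstant Boolean germs belonging to two different forms. In the second case we call it \emph{mixed}, and it takes both signs by Lemma \ref{lem:germs}(a).

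In the first case $\delta_{h'}\le0$. For otherwise its positive part would be a nonzero Boolean $\ell$-germ disjoint from $w^r_{h''}$ for all $h''\ne h'$, and $r$ would be planar by Lemma \ref{lem:germs}(a). In both cases, then, $w_{h'}^r\ne0$ implies $w_{h'}^{r'}\ne0$. Thus $w_k^{r'}\ne0$ and $r'$ is not planar. Exchanging $r$ and $r'$, we conclude that $\delta=\delta_h$ is zero or mixed.

Suppose that $\delta=D_1-D_2$ is mixed, where $D_i$ is a nonconstant Boolean $\ell_i$-germ. We also have $\delta=D_t^r-D_t^{r'}$ for every regular $t\in N_0R$. By uniqueness of summands, $D_t^r$ equals $D_1$ or $1-D_2$. Both occur by Step 1, so neither $\ell_1$ nor $\ell_2$ is $\ell_0$.

The positive part of $\delta$ is disjoint from $w_k^r$, and its negative part is disjoint from $w_k^{r'}$. By Lemma \ref{lem:germs}(b), there are nonzero Boolean $\ell_0$-germs $v,v'$ with $v\delta\le0\le v'\delta$. Let $E$ be the average, on a small ball, along an integer vector in $\ker\ell_0$ not parallel to $h$. Then $E\delta$ is a constant germ and $vE\delta\le0\le v'E\delta$. So $E\delta=0$. Since $v\delta\le0$ and $E(v\delta)=vE\delta$, it follows that $v\delta=0$, that is, $vD_1=vD_2$.

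Average this last identity, on a smaller ball, along an integer vector in $\ker\ell_2$ not parallel to $h$. The left side becomes a continuous function, by continuity of translation in $L^2(R)$. Near $x$, the right side becomes a positive constant times $D_2$. So the Boolean germ $D_2$ is continuous, hence constant. This contradiction shows that $\delta=0$.

\smallskip
\emph{Step 3: The other positions.}
Let $t$ be regular with $v_p(t)=j-1$, $j\in J$, and take $d$ from \eqref{eq:valuation}. By \eqref{eq:regular}, every neighbourhood of $t$ contains a set of positive measure of regular parameters with the same slice. So we may assume that $r'=-t/d$ is good. Then $b_t$ is a summand of $w_h^{r'}$, and Step 2 gives $b_t\le w_h^r$.

Let $t'$ be regular and have the same position as $t$. By what we just proved, $b_{t'}\le w_h^r=w_h^{r'}$. For $d'h\in L_h$ with $d'\ne0,d$, we have
\[
t'+r'd'\in r'(d'-d)+N_0R\subseteq(d'-d)R^\times .
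\]
By Lemma \ref{lem:relations}(a), $b_{t'}$ is disjoint from the corresponding summand $b_{-r'd'}$ of $w_h^{r'}$. Hence $b_{t'}\le b_t$, and equality follows by symmetry.
\end{proof}

\subsection{Solving along One Line}

Let $w(t)$ be the germ at $x+th$ of the function $w_h$ from Lemma \ref{lem:star}. It depends only on $t\bmod N_1$. By Lemmas \ref{lem:average} and \ref{lem:relations}(b), we have $\sum_{dh\in L}w(t-d)\in\A_h$ for every section $L$ in the direction $h$.

\begin{lemma}\label{lem:line}
For every evaluation $\ev$ along $x+Rh$ there is a function $w':R/N_1R\to\{0,1\}$ with the following properties for all $t\in R$.
\begin{enumerate}[\upshape(a)]
\item $\sum_{dh\in L}w'(t-d)=\ev\bigl(\sum_{dh\in L}w(t-d)\bigr)$ for every section $L$ in the direction $h$.
\item If $w(t)=0$, then $w'(t)=0$.
\item Suppose that $w(t)\ne0$, and that $w_k$ has a nonzero germ at $x+th$ for some $k\ne h$. If a Boolean $\ell_{hk}$-germ $v$ satisfies $vw(t)=0$ and $\ev(v)=1$, then $w'(t)=0$.
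\end{enumerate}
\end{lemma}

\begin{proof}
Let $\A_h^\Z$ be the group of integer-valued members of $\A_h$, and let $\mathcal S$ be the group generated by $\A_h^\Z$ and the slices along the line. Each $w(t)$ is a sum of slices, so it lies in $\mathcal S$. The quotient $\mathcal S/\A_h^\Z$ is torsion-free, and it is finitely generated by Lemma \ref{lem:relations}(b). So it is free, and the restriction of $\ev$ to $\A_h^\Z$ extends to a homomorphism $\ev:\mathcal S\to\Z$. We shall correct this extension so that it satisfies certain lower bounds.

A \define{demand} at a position $c$ is a pair $(b,\lambda)$, where $b$ is a slice at position $c$ and $\lambda$ is of one of two kinds.
\begin{enumerate}[(1)]
\item $\lambda=\ev(v_1)$ for a Boolean $v_1\in\A_h$ with $v_1\le b$. The choice $v_1=0$ is allowed.
\item $\lambda=\ev(b+w(t))$, where $t$ has position $c$ and satisfies the hypotheses of (c), and alternative (II) of Lemma \ref{lem:dichotomy} holds at the base point $x+th$.
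\end{enumerate}
By Lemma \ref{lem:relations}(c), $b+w(t)$ is a Boolean member of $\A_h$ whenever $t$ has position $c$. So $\lambda\in\{0,1\}$, and $\ev(b)$ takes at most two values at each position. Let $\kappa(c)$ be the minimum of $\ev(b)-\lambda$ over the demands at $c$.

We claim that $\kappa$ has nonnegative sum on every frame $Q$. Choose a minimizing demand $(b^c,\lambda^c)$ at each $c\in Q$. If it is of the first kind, let $v^c\le b^c$ be the corresponding germ. By Lemma \ref{lem:relations}(d), $S=\sum_{c\in Q}b^c$ is a Boolean member of $\A_h$. If all the demands are of the first kind, then $S-\sum v^c$ is also a Boolean member of $\A_h$, and the claim follows.

Suppose instead that the demand at $c_0$ is of the second kind, with data $t$ and $v$. By (II) and Lemma \ref{lem:frames}(a), every other position $c\in Q$ has only one slice, and $b^c\le w(t)$. A demand of the second kind requires two distinct slices, so the demands at these positions are of the first kind. Consider
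\[
Y=(b^{c_0}+w(t))-S+\sum_{c\ne c_0}v^c=w(t)-\sum_{c\ne c_0}(b^c-v^c).
\]
The first expression shows that $Y\in\A_h$. Since the $b^c$ are disjoint, the second shows that $Y$ is Boolean and $Y\le w(t)\le1-v$. Thus $Y$ and $Y+v$ are Boolean members of $\A_h$. As $\ev(v)=1$, we get $\ev(Y)=0$. Hence $\sum_{c\in Q}\kappa(c)=-\ev(Y)=0$, and the claim is proved.

Take $\gamma$ from Lemma \ref{lem:frames}(b) and put
\[
w'(t)=\ev(w(t))-\gamma(t).
\]
By Lemma \ref{lem:frames}(a), convolution with $\Phi_J$ annihilates $\gamma$. Also $\Phi_J$ divides $L(z^r)$ for each section $L$ and each integer $r$ prime to $p$. Hence $\sum_{dh\in L}\gamma(t-rd)=0$ for every $r\in R^\times$. The case $r=1$ gives (a).

For every demand $(b,\lambda)$ at $c$ we have $\ev(b)+\gamma(c)\ge\lambda$. By Lemma \ref{lem:star}, there is a unit $r$ with $w(t)=\sum_{0\ne dh\in L_h}b_{t-rd}$. Using the demands with $\lambda=0$, we obtain
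\[
w'(t)=\sum_{0\ne dh\in L_h}\bigl(\ev(b_{t-rd})+\gamma(t-rd)\bigr)\ge0 .
\]
For any demand $(b,\lambda)$ at the position of $t$ we also have
\[
w'(t)=\ev(b+w(t))-\bigl(\ev(b)+\gamma(t)\bigr)\le\ev(b+w(t))-\lambda .
\]
So $w'(t)\le1$. For (b) and (c) it suffices to find a demand with $\lambda=\ev(b+w(t))$.

In (b), any slice $b$ at this position lies in $\A_h$, and we take $v_1=b$. In (c), apply Lemma \ref{lem:dichotomy} at $x+th$. Alternative (II) provides a demand of the second kind. In alternative (I), some $D=b+w(t)$ is an $\ell_{hk}$-germ. Then $v_1=vD=vb\le b$, and $\ev(v_1)=\ev(D)$ by multiplicativity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

We encode the disjointness of the $w_h$ and the tiling equation in finitely many finite-valued layered functions. We then round these functions and apply Lemma \ref{lem:line}.

\subsubsection{Disjointness}
Fix a pair of distinct $h,k\in H$, and let
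\[
V_h=\{E_{N_1k}w_h>0\},\qquad V_k=\{E_{N_1h}w_k>0\}.
\]
These sets are invariant under $N_1(Rh+Rk)$. Up to null sets, they contain $\{w_h=1\}$ and $\{w_k=1\}$ respectively, and they are disjoint, because
\[
(E_{N_1k}w_h)(E_{N_1h}w_k)=E_{N_1h}E_{N_1k}(w_hw_k)=0 .
\]
Let $Z_h$ and $Z_k$ be the closed supports of the restrictions of Haar measure to $V_h$ and $V_k$. Put $v_{hk}=1$ on $V_k$ and $v_{hk}=0$ on $V_h\setminus V_k$. At any other point, put $v_{hk}=1$ if the point is strictly nearer to $Z_k$ than to $Z_h$ in the $p$-adic metric, and $v_{hk}=0$ otherwise. Here the distance to the empty set is infinite. Put $v_{kh}=1-v_{hk}$.

The following statements hold for both orders of the pair. The function $v_{hk}$ is $\ell_{hk}$-layered, $v_{hk}w_h=0$, and $v_{hk}$ has zero germ at every point of $Z_h\setminus Z_k$. So if $w_h$ and $v_{hk}$ both have nonzero germs at $y$, then $y\in Z_k$. By compactness, $w_k$ then has a nonzero germ at some point of $y+N_1Rh$. At that point $w_h$ and $v_{hk}$ have the same germs as at $y$. Consequently, parts (b) and (c) of Lemma \ref{lem:line} give
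\begin{equation}\label{eq:flag}
w'(t)=0\quad\text{whenever the germ of $v_{hk}$ at $x+th$ evaluates to $1$.}
\end{equation}

\subsubsection{The Tiling Equation}
Applying $E_{N_1h}$ to $\sum_kw_k=\sum_k\varphi_k$ gives $w_h\approx_h\varphi_h$. So, by Lemma \ref{lem:average}, for each section $L$ in the direction $h$ we can write
\[
L*w_h=\sum_{\ell\in\PP_h}g_{h,L,\ell}
\]
with $g_{h,L,\ell}$ bounded and $\ell$-layered. By Lemma \ref{lem:atoms}(a) these functions are locally constant modulo $1$, so we may take them to be finite-valued. Choose a multiple $M$ of $N_1$ such that all $g_{h,L,\ell}$ and all $v_{hk}$ are layered modulo $M$. For $\ell\in\PP$ and $z\in R$, let $U_\ell(z)$ list the values taken on the plane $\ell=z$, on each class modulo $M$, by those of these functions that belong to $\ell$. Then $U_\ell$ has finite range.

For each $h$, write $F$ as a disjoint union of sets $f+L$, where the pairs $(f,L)$ run over a set $\mathcal I_h$ and each $L$ is a section in the direction $h$. Use \eqref{eq:dilation} with $r=1+s$, $s\in MR$. Since $w_h$ is invariant under $sL$, we get
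\[
\sum_{h\in H}\ \sum_{(f,L)\in\mathcal I_h}\ \sum_{\ell\in\PP_h}g_{h,L,\ell}(x-f-sf)=n-1 .
\]
On a fixed class of $x$ modulo $M$, the terms with a given $\ell$ and a given value $\ell(f)=i$ depend only on $\ell(x)-is$. These forms in $(x,s)$ are pairwise non-proportional. By Lemma \ref{lem:atoms}(a) with $d=4$, each function
\[
\Gamma_{\ell,i}(x)=\sum_{h\in H\cap\ker\ell}\ \sum_{(f,L)\in\mathcal I_h,\ \ell(f)=i}g_{h,L,\ell}(x-f)
\]
agrees almost everywhere with a locally constant function. We have $\sum_{\ell,i}\Gamma_{\ell,i}=n-1$, and $\Gamma_{\ell,i}(x)$ is determined by $x\bmod M$ and the single value $U_\ell(\ell(x)-i)$.

\subsubsection{Rounding}
Let $\Lambda=x+Rh$ be a line. Since the $U_\ell$ have finite range, there is a multiple $M_\Lambda$ of $M$ with the following property for each $\ell\in\PP_h$: any value taken by $U_\ell$ with positive measure on $\ell(x)+M_\Lambda R$ is taken with positive measure on every ball around $\ell(x)$. For each $h$, cover $R^3$ by finitely many of the tubes $\Lambda+M_\Lambda R^3$. Let $M'$ be a common multiple of the chosen $M_\Lambda$ such that every $\Gamma_{\ell,i}$ is almost everywhere constant on each class modulo $M'$.

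On each class of $R$ modulo $M'$, replace $U_\ell$ by one value that it takes there with positive measure. Call the result $U'_\ell$, and let $g'_{h,L,\ell}$, $v'_{hk}$ and $\Gamma'_{\ell,i}$ be the functions that it determines. They are invariant under $M'R^3$. On each class modulo $M'$, the value of $\Gamma'_{\ell,i}$ is taken by $\Gamma_{\ell,i}$ with positive measure, so the two agree almost everywhere. Thus, at every point,
\begin{equation}\label{eq:rounded}
\sum_{\ell,i}\Gamma'_{\ell,i}=n-1,\qquad v'_{hk}+v'_{kh}=1 .
\end{equation}

Fix $h$ and partition $R^3$ into sets $y+Rh+M'R^3$. Each lies in one of the chosen tubes, around a line $\Lambda=x+Rh$ with $x\equiv y\pmod{M_\Lambda}$. For $\ell\in\PP_h$, the indicator of $\{U_\ell\circ\ell=U'_\ell(\ell y)\}$ has a nonzero germ at $x$. Lemma \ref{lem:ev} gives an evaluation along $\Lambda$ that sends all these germs to $1$. It sends the germs of $g_{h,L,\ell}$ and $v_{hk}$ at $x+th$ to $g'_{h,L,\ell}(y+th)$ and $v'_{hk}(y+th)$.

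Take $w'$ from Lemma \ref{lem:line}, and put $w'_h=w'(t)$ on $y+th+M'R^3$. Doing this for every set of the partition defines an $M'R^3$-invariant function $w'_h:R^3\to\{0,1\}$. By Lemma \ref{lem:line}(a) and \eqref{eq:flag},
\[
L*w'_h=\sum_{\ell\in\PP_h}g'_{h,L,\ell},\qquad v'_{hk}w'_h=0 .
\]
Now \eqref{eq:rounded} shows that the $w'_h$ are pairwise disjoint and that $F*\sum_hw'_h=n-1$. So $a'=1-\sum_hw'_h$ takes values in $\{0,1\}$ and satisfies $F*a'=1$ at every point. Since $M'R=p^mR$ for some $m$, the restriction of $a'$ to $\Z^3$ is an $F$-tiling invariant under $p^m\Z^3$. \qed

\appendix

\section{Proof of the Selection Theorem}\label{sec:appendix}

We prove Theorem \ref{thm:selection}. Processes invariant under dilations were described in terms of nilsystems and Bernoulli systems by Frantzikinakis \cite{F}; see also \cite{FH}. The idea of moving an irrational rotation to a rational one by dilations appears, for tilings of tori, in \cite{GGRT}. Here we remove the nilsystems by an extreme point argument. What remains becomes independent under dilation, and can then be chosen freely.

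\subsection{Results Used}

We need three standard facts.
\begin{enumerate}[(F1)]
\item If a bounded function on an ergodic $\Z$-system has a nonzero Host--Kra seminorm, then it correlates with a continuous function on a factor that is a nilsystem \cite{HK05}.
\item If all its seminorms vanish, then the Gowers norms of its orbit segments tend to $0$ in mean. This follows from the convergence of averages along cubes \cite{HK05}. By the generalized von Neumann inequality \cite[Section 4]{GT10}, an average over growing boxes of a product of bounded functions of pairwise non-proportional linear forms tends to $0$ if the Gowers norms of one factor do. A fixed periodic weight is allowed, by splitting into progressions.
\item Let $Z=G/\Gamma$ be an $s$-step nilmanifold, let $G_i$ be the lower central series, and let $Z_i=G/G_{i+1}\Gamma$. Then $Z_0$ is a point, $Z_s=Z$, and $Z_i\to Z_{i-1}$ is a principal bundle for a compact abelian Lie group $A_i$. There is a compact set of \emph{cubes} in $Z_i^{\{0,1\}^{i+1}}$ that contains $(g^{\omega\cdot m}y)_\omega$ for all $g\in G$, $y\in Z_i$ and $m\in\Z^{i+1}$. Applying an element of $A_i$ to two adjacent vertices of a cube gives a cube, and any vertex of a cube is determined by the others. See \cite[Chapters 10--12]{HK18} or \cite{GMV}.
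\end{enumerate}

\subsection{An Extremal Measure}

Let $\Z^3$ act on $Y=\Zh^3\times X$ by $S^\vv(\xi,u)=(\xi+\vv,u(\vv+\cdot\,))$. For positive $r\equiv1\pmod N$, put $D_r(\xi,u)=(\xi,u(r\,\cdot\,))$. For $t\in\Z$, let $\lambda_\ell(t)$ be the function on $Y$ that records the partial map
\[
(\xi+\vv)\bmod N\longmapsto u_\ell(\vv)\qquad(\vv\in\Z^3,\ \ell(\vv)=t).
\]
It is continuous, with values in a compact metric space, and
\[
\lambda_\ell(t)\circ S^\vv=\lambda_\ell(t+\ell(\vv)),\qquad\lambda_\ell(t)\circ D_r=\lambda_\ell(rt).
\]

Under every invariant probability measure on $Y$, the coordinate $\xi$ is Haar distributed. Send such a measure to the tuple of laws of $(\xi,\lambda_\ell(0))$, $\ell\in\PP$. The image of this map is nonempty, compact and convex. Fix an extreme point of it, and let $\mathcal M$ be the set of invariant measures that map to this point. The set $\mathcal M$ has two closure properties.
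\begin{itemize}
\item By extremality, almost every ergodic component of a member of $\mathcal M$ lies in $\mathcal M$.
\item If $\mu\in\mathcal M$ and $r_m\to1$ in $\Zh$, then every limit point of $(D_{r_m})_*\mu$ lies in $\mathcal M$. Indeed, $D_r$ preserves $\xi$ and each $\lambda_\ell(0)$. The limit is invariant because $S^\vv D_r$ and $D_rS^{r\vv}$ differ only by the translation of $\xi$ by $(r-1)\vv$.
\end{itemize}
The conditional law of $\lambda_\ell(0)$ given $\xi$ is the same for all $\mu\in\mathcal M$. By invariance under $\ker\ell$ it depends only on $\ell(\xi)$, and we denote it by $\nu_{\ell,\ell(\xi)}$.

\begin{lemma}\label{lem:uniform}
Let $\mu\in\mathcal M$ be ergodic, let $\ell\in\PP$, and let $\phi$ be a continuous real function on the range of $\lambda_\ell(0)$. Put $\bar\phi(y)=\int\phi\,d\nu_{\ell,y}$ and
\[
g=\phi(\lambda_\ell(0))-\bar\phi(\ell\xi).
\]
Then all Host--Kra seminorms of $g$ vanish in the ergodic $\Z$-system generated by $\ell(\xi)$ and $(\lambda_\ell(t))_{t\in\Z}$.
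\end{lemma}

\begin{proof}
Suppose not. By (F1), $g$ correlates with a continuous function $\Psi$ on a nilsystem factor $Z=G/\Gamma$. Let $\mathcal N\subseteq Z^\Z$ be the closure of the set of all sequences $(\gamma^ty)_{t\in\Z}$ with $\gamma\in G$ and $y\in Z$. Extend $S^\vv$ and $D_r$ to $Y\times\mathcal N$ by $z(t)\mapsto z(t+\ell(\vv))$ and $z(t)\mapsto z(rt)$.

Let $\mathcal M'$ be the set of invariant measures on $Y\times\mathcal N$ that project into $\mathcal M$ and satisfy $\int g\,\Psi(z(0))\ne0$. The factor map shows that $\mathcal M'$ is nonempty. Every member has an ergodic component in $\mathcal M'$. Also $\mathcal M'$ is closed under the dilation limits described above, since they preserve the joint law of $(\xi,\lambda_\ell(0),z(0))$.

We shall find an ergodic member of $\mathcal M'$ under which $z$ has a fixed period almost surely. This gives a contradiction. For $\Psi(z(0))$ is then a sum of eigenfunctions with rational eigenvalues, so by ergodicity it is a function of $\xi$. But $g$ has conditional expectation zero given $\xi$.

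Let $z_i$ be the projection of $z$ to $Z_i$. Suppose inductively that $z_{i-1}$ has period $M$ almost surely under some member of $\mathcal M'$. Let $\Delta_Mz_i(t)\in A_i$ be the element that carries $z_i(t)$ to $z_i(t+M)$. Higher differences are then defined as usual. The points $z_i(t+M|\omega|)$, $\omega\in\{0,1\}^{i+1}$, form a cube in a single fibre. Moves on pairs of adjacent vertices preserve its alternating sum, and can make all but one of its vertices equal. By (F3), the last vertex then equals the others. Hence $\Delta_M^{i+1}z_i=0$.

Suppose now that $\Delta_M^{k+1}z_i=0$ almost surely, where $k\ge1$, and pass to an ergodic component in $\mathcal M'$. The sequence $\Delta_M^kz_i$ has period $M$. By ergodicity, its finite set of values is almost surely constant. List this set as a tuple $c$, and choose $q\ge1$ such that the closed group generated by $qc$ is a torus. By Weyl's theorem, there are positive integers $r_m\equiv1\pmod{m!\,MN}$ with $r_m^kqc\to0$.

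The map $D_{r_m}$ multiplies $\Delta_M^kz_i$ by $r_m^k$. It preserves the periodicity of $z_{i-1}$ and the equation $\Delta_M^{k+1}z_i=0$. So a limit measure lies in $\mathcal M'$ and satisfies these two conditions as well as $q\Delta_M^kz_i=0$. Therefore
\[
\Delta_{qM}^kz_i=q^k\Delta_M^kz_i=0 .
\]
We have lowered the order by one, at the cost of replacing $M$ by $qM$. After $i$ such steps $z_i$ is periodic, which completes the induction.
\end{proof}

\subsection{Independence and Selection}

Fix an ergodic $\mu\in\mathcal M$. Average $(D_r)_*\mu$ over $1\le r\le T$ with $r\equiv1\pmod{m!\,N}$. Take a limit point as $T\to\infty$, and then a limit point $\mu^*$ as $m\to\infty$. We claim that under $\mu^*$, conditionally on $\xi$, the variables $\lambda_\ell(t)$ are independent with laws $\nu_{\ell,\ell(\xi)+t}$.

Take finitely many distinct pairs $(\ell_i,t_i)$, continuous functions $\phi_i$, and a locally constant function $\chi$ on $\Zh^3$. We must compute the limit of the averages over $r$ of
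\[
\int\chi(\xi)\prod_i\phi_i\bigl(\lambda_{\ell_i}(rt_i)\bigr)\,d\mu .
\]
Write the $i$-th factor as $\bar\phi_i(\ell_i\xi+rt_i)$ plus the shift by $rt_i$ of a function $g_i$ as in Lemma \ref{lem:uniform}, and expand the product.

In a term that contains some $g_i$, apply $S^\vv$ and average over $\vv\in[1,T]^3$. This does not change the integral. Along each orbit, we obtain a periodically weighted average over $(\vv,r)$ of a product of bounded functions of the forms $\ell_i(\vv)+t_ir$. These forms are pairwise non-proportional, so the term tends to $0$ by (F2) and Lemma \ref{lem:uniform}. As $r\to1$ in $\Zh$, the remaining term tends to
\[
\int\chi(\xi)\prod_i\bar\phi_i(\ell_i\xi+t_i)\,d\xi .
\]
This proves the claim.

For fixed $\xi$, the arrays $(\lambda_\ell(t))_{\ell,t}$ that come from points of $\{\xi\}\times X$ form a compact set. For almost every $\xi$, this set has full measure for the product of the $\nu_{\ell,\ell(\xi)+t}$. It therefore contains the product of their supports. Choose, in a Borel way, a point $\Lambda_\ell(y)$ in the support of $\nu_{\ell,y}$ for each $y\in\Zh$, and put
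\[
U_\ell(\xi)=\Lambda_\ell(\ell\xi)(\xi\bmod N).
\]
This is defined for almost every value of $\ell\xi$, and we extend it by a constant. Then $U_\ell$ is $\ell$-layered modulo $N$. For almost every $\xi$, the array $(\Lambda_\ell(\ell\xi+t))_{\ell,t}$ comes from some $u\in X$, and this $u$ satisfies $u_\ell(\vv)=U_\ell(\xi+\vv)$ for all $\ell$ and $\vv$. \qed

\begin{thebibliography}{99}

\bibitem{AKKLR} N.~Alon, T.~Kaufman, M.~Krivelevich, S.~Litsyn and D.~Ron. Testing Reed--Muller codes. \emph{IEEE Trans. Inform. Theory}, 51(11):4032--4039, 2005.

\bibitem{B} S.~Bhattacharya. Periodicity and decidability of tilings of $\Z^2$. \emph{Amer. J. Math.}, 142(1):255--266, 2020.

\bibitem{CM} E.~M. Coven and A.~Meyerowitz. Tiling the integers with translates of one finite set. \emph{J. Algebra}, 212(1):161--174, 1999.

\bibitem{DL} E.~D. Demaine and S.~Langerman. Tiling 3D space by (translates of) a single polycube is undecidable. arXiv:2610.12392, 2026.

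\bibitem{F} N.~Frantzikinakis. The structure of strongly stationary systems. \emph{J. Anal. Math.}, 93:359--388, 2004.

\bibitem{FH} N.~Frantzikinakis and B.~Host. The logarithmic Sarnak conjecture for ergodic weights. \emph{Ann. of Math. (2)}, 187(3):869--931, 2018.

\bibitem{GGRT} J.~Greb\'ik, R.~Greenfeld, V.~Rozho\v{n} and T.~Tao. Measurable tilings by abelian group actions. arXiv:2203.01511, 2022.

\bibitem{GT10} B.~Green and T.~Tao. An arithmetic regularity lemma, an associated counting lemma, and applications. In \emph{An Irregular Mind}, Bolyai Soc. Math. Stud. 21, pages 261--334, 2010.

\bibitem{GT21} R.~Greenfeld and T.~Tao. The structure of translational tilings in $\Z^d$. \emph{Discrete Anal.}, Paper No.~16, 2021.

\bibitem{GT24} R.~Greenfeld and T.~Tao. A counterexample to the periodic tiling conjecture. \emph{Ann. of Math. (2)}, 200(1):301--363, 2024.

\bibitem{GMV} Y.~Gutman, F.~Manners and P.~P. Varj\'u. The structure theory of nilspaces I. \emph{J. Anal. Math.}, 140:299--369, 2020.

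\bibitem{HoK} P.~Horak and D.~Kim. Algebraic method in tilings. arXiv:1603.00051, 2016.

\bibitem{HK05} B.~Host and B.~Kra. Nonconventional ergodic averages and nilmanifolds. \emph{Ann. of Math. (2)}, 161(1):397--488, 2005.

\bibitem{HK18} B.~Host and B.~Kra. \emph{Nilpotent Structures in Ergodic Theory}. Mathematical Surveys and Monographs 236, American Mathematical Society, 2018.

\bibitem{KS} J.~Kari and M.~Szabados. An algebraic geometric approach to Nivat's conjecture. \emph{Inform. and Comput.}, 271:104481, 2020.

\bibitem{K} A.~Khetan. A periodicity result for tilings of $\Z^3$ by clusters of prime-squared cardinality. arXiv:2109.14179, 2021.

\bibitem{LW} J.~C. Lagarias and Y.~Wang. Tiling the line with translates of one tile. \emph{Invent. Math.}, 124:341--365, 1996.

\bibitem{N} D.~J. Newman. Tesselation of integers. \emph{J. Number Theory}, 9:107--111, 1977.

\bibitem{O} OpenAI. A translational tile with no fully periodic tiling in dimension three. Preprint, \url{github.com/openai/math}, September 2026.

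\bibitem{S} M.~Szegedy. Algorithms to tile the infinite grid with finite clusters. In \emph{Proc. 39th Symposium on Foundations of Computer Science}, pages 137--145, 1998.

\bibitem{TZ} H.~Tan and Y.~Zhang. Periodic tilings of cardinality twice a prime or nine in arbitrary dimension. arXiv:2609.26576, 2026.

\end{thebibliography}

\end{document}
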